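\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\area}{\operatorname{Area}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cf}{\mathbf{c}}
\newcommand{\df}{\mathbf{d}}
\newcommand{\pf}{\mathbf{p}}
\newcommand{\kf}{\boldsymbol{\kappa}}
\newcommand{\qb}{\mathbb{Q}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\pb}{\mathbb{P}}

\title[A short proof of polynomiality]{A short proof of polynomiality for Gromov--Witten invariants on toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

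\begin{abstract}
Ding and Ni proved that, at fixed cogenus, the combined logarithmic Gromov--Witten invariants with a Lambda class attached to an $h$-transverse polygon are given by universal relative node polynomials. We give a short proof, under weaker hypotheses. A marked floor diagram is a tuple of words, so the refined count of diagrams is a coefficient of a rational function. A linear recurrence turns this coefficient into a product formula, from which the polynomials, their degrees and their leading terms can be read off. We also reprove the statement for ordinary invariants of smooth toric surfaces, using only degenerations along smooth divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The number of $\delta$-nodal curves in a sufficiently ample linear system on a smooth surface is a universal polynomial in four Chern numbers \cite{Tz,KST}. On toric surfaces, singular ones included, results of this kind can be reached through the floor diagrams of Brugall\'e--Mikhalkin \cite{BM}. Fomin--Mikhalkin obtained the node polynomials of the plane by cutting floor diagrams into templates \cite{FM}. Block introduced extended templates to allow tangency conditions \cite{Bl}, Ardila--Block treated $h$-transverse polygons \cite{AB}, and Block--G\"ottsche treated refined counts \cite{BG1}.

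A second line of work studies the logarithm of the generating series. Block--Colley--Kennedy \cite{BCK} and Liu \cite{Liu} showed that each template contributes linearly to it. From this linearity theorem, Liu--Osserman \cite{LO} and G\"ottsche--Kikwai \cite{GK} derived multiplicative formulas.

Bousseau identified refined tropical counts with series of higher genus logarithmic Gromov--Witten invariants with a Lambda class \cite{Bo1}. Ding--Ni \cite{DN} combined his theorem with templates, extended templates and the linearity theorem, and proved that these invariants are polynomial at fixed cogenus. The aim of this paper is to replace that combinatorial machinery by one generating function.

\subsection*{Main results}
Let $\Delta=\Delta(\cf,\df)$ be an $h$-transverse lattice polygon, with horizontal top and bottom edges of lengths $d_t\geq0$ and $d_b>0$. Read downwards, its right edges are the vectors $d_r^i(c_r^i,-1)$ with integers $c_r^1>\dots>c_r^{p_r}$, and its left edges are the vectors $d_l^j(c_l^j,-1)$ with integers $c_l^1<\dots<c_l^{p_l}$. The vector $\cf$ lists the directions $c_r^i,c_l^j$, and $\df$ lists the lengths $d_t,d_r^i,d_l^j$. The height and the bottom length are
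\[
M=\sum_i d_r^i=\sum_j d_l^j,\qquad d_b=d_t+\sum_i c_r^id_r^i-\sum_j c_l^jd_l^j .
\]
Polynomials in $\df$ are understood on the hyperplane $\sum d_r^i=\sum d_l^j$. We write $X_\cf$ for the toric surface of $\Delta$ and $\area$ for twice the Euclidean area of $\Delta$.

A \emph{corner} is a vertex between two consecutive edges of the same side. Its \emph{jump} is the absolute difference of their directions. For $\delta\geq0$ we consider the conditions
\begin{gather}
d_t,\ d_b,\ d_r^i,\ d_l^j\geq\delta\quad\text{for all }i,j,\qquad M>\delta;\label{eq:range}\\
\text{every corner has jump greater than }\delta.\label{eq:gap}
\end{gather}
Condition \eqref{eq:range} is empty for $\delta=0$. For $\delta>0$ it is weaker than the hypothesis ``sufficiently large and spread out'' of \cite{DN}, which asks for $d_t,d_b\geq\delta$, for side lengths at least $\delta+1$, for two more inequalities on widths, and for left and right corners to be far apart. Condition \eqref{eq:gap} is the additional hypothesis made in \cite{DN} when $\cf$ varies.

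Let $\eta,\mu$ be partitions with $|\eta|+|\mu|=d_b$, giving the fixed and the free contact orders along the bottom divisor. Let $a_w$ and $b_w$ be the numbers of parts equal to $w$ in $\eta$ and in $\mu$, and put $L=l(\mu)$. The number of point conditions at cogenus $\delta$ is
\begin{equation}\label{eq:n}
n=2M+d_t+L+|\Delta^\circ\cap\zb^2|-\delta-1 .
\end{equation}
We denote by $N^\bullet_{n,m}(\Delta,\eta,\mu)$ the combined logarithmic invariant with $n$ point conditions and the insertion $(-1)^m\lambda_m$; see Section~\ref{sec:gw}. Its genus is $|\Delta^\circ\cap\zb^2|-\delta+m$. The following is the main theorem of Ding--Ni \cite[Theorems 1.1 and 4.1]{DN}, in the larger range \eqref{eq:range}.

\begin{theorem}[Theorem~\ref{thm:log}]\label{thm:intro-log}
Fix $\delta,m\geq0$. If \eqref{eq:range} holds and $L\geq\delta$, then
\[
N^\bullet_{n,m}(\Delta,\eta,\mu)=\Bigl(\prod_w w^{b_w}\Bigr)\frac{(L-\delta)!}{\prod_w b_w!}\,\mathcal R_{\delta,m}
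\]
for a universal polynomial $\mathcal R_{\delta,m}$ in the polygon and contact data. For fixed $\cf$ it has degree $2(\delta+m)$ in $\df$. If $\cf$ varies subject to \eqref{eq:gap}, it also has degree $\delta+m$ in $\cf$ and joint degree $3(\delta+m)$.
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:simple}]
For simple free contacts, the invariant $N^\bullet_{n,m}(\Delta,\emptyset,1^{d_b})$ is itself a polynomial $\mathcal Q_{\delta,m}$, with the same degrees.
\end{corollary}

We also obtain their theorem on ordinary invariants \cite[Theorem 1.3]{DN}.

\begin{theorem}[Theorem~\ref{thm:ord}]\label{thm:intro-ord}
If $X_\cf$ is smooth and \eqref{eq:range} holds, the combined ordinary Gromov--Witten invariant equals $\mathcal Q_{\delta,m}$.
\end{theorem}

\subsection*{Relation with previous results}
The only results quoted in the proof of Theorem~\ref{thm:intro-log} are the correspondence theorems between logarithmic invariants and floor diagrams, which \cite{DN} also quotes. The counting is done from scratch. Diagrams are not cut into an interior part and an extended template, and their markings are not enumerated separately. Tangency conditions and reorderings of the sides enter as factors of a rational function, and these factors are evaluated at a single point.

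Several ideas come from earlier work. Lemma~\ref{lem:linear} is Liu's linearity theorem \cite[Theorem 1.4]{Liu} in multiplicative form. We prove it in a few lines by a recurrence, an elementary substitute for multivariate Lagrange inversion \cite{Go}. Summing connected contributions over their translates, as in Lemma~\ref{lem:local}, is the method of \cite{BCK,Liu,LO}. For unrefined counts without tangencies, the threshold $\delta$ and the partition function at each corner were found in \cite{LO}. Blomme--M\'evel encode floor diagrams by words in a different regime, that of genus zero and one \cite{BlM}. The factorial normalization is Block's \cite{Bl}, and the final expansion in $u$ follows \cite{DN}.

For Theorem~\ref{thm:intro-ord}, Ding--Ni use logarithmic decomposition and gluing formulas along the whole toric boundary. We keep their dimension count excluding boundary components. We then deform to a blow-up at distinct points and apply Li's formula to a chain of ruled surfaces, as in \cite{CP,Bo2,ArB}. The use of $\exp\log(1+x)=1+x$ in that computation is Bousseau's \cite{Bo2}.

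\subsection*{Organization of the paper}
Section~\ref{sec:diagrams} sets up the diagrams and the invariants. Section~\ref{sec:count} proves the product formula. Section~\ref{sec:log} completes the proof of Theorem~\ref{thm:intro-log}. The remainder of Section~\ref{sec:poly} is needed only for ordinary invariants.

\section{Floor diagrams and the correspondence theorem}\label{sec:diagrams}

In this section we express the combined invariants as a count of diagrams.

\subsection{Floor diagrams}
Index the corners of both sides by $i$. Let $\gamma_i$ be the jump of the corner $i$ and $H_i$ its depth below the top of $\Delta$. Put $\sigma_t=c_r^1-c_l^1$ and $\sigma_b=c_r^{p_r}-c_l^{p_l}$. The width of $\Delta$ at depth $j$ is
\[
W_j=d_t+j\sigma_b+\sum_i\gamma_i\min(j,H_i),
\]
and
\begin{equation}\label{eq:area}
\area=2\sum_{j=0}^{M-1}W_j-d_t+d_b=2Md_t+\sigma_bM^2+\sum_i\gamma_iH_i(2M-H_i).
\end{equation}
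Every Minkowski summand of $\Delta$ is a polygon or segment $\Delta(\cf,\df')$ in which some lengths may vanish, and Minkowski addition adds the length vectors. The definitions of this section apply to summands too, with the same list of corners.

\begin{definition}
Take \emph{floors} $1,\dots,M$, from top to bottom, separating \emph{gaps} $0,\dots,M$. A \emph{diagram} of type $(\Delta,\eta,\mu)$ consists of the following data, up to isomorphism.
\begin{enumerate}
\item For each corner $i$, a set $U_i$ of $H_i$ floors.
\item A finite set of \emph{elevators}. Each has a positive integer weight, crosses a nonempty interval of gaps, and is attached to the floors just above and just below that interval when they exist. It is a \emph{top end} if it crosses gap $0$, a \emph{bottom end} if it crosses gap $M$, and \emph{bounded} otherwise. Top ends have weight $1$. The bottom ends consist of labelled \emph{fixed} ends with weights $\eta_1,\eta_2,\dots$ and unlabelled \emph{free} ends whose weights form $\mu$. The total weight crossing gap $j$ is
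\begin{equation}\label{eq:width}
d_t+j\sigma_b+\sum_i\gamma_i\,|U_i\cap[1,j]| .
\end{equation}
\item A \emph{mark} on each floor and on each elevator other than the fixed ends. The mark of an elevator lies in one of the gaps it crosses, and the marks within each gap are totally ordered.
\end{enumerate}
We number the marks from top to bottom. A diagram is a \emph{floor diagram} if the sets $U_i$ of each side are nested.
\end{definition}

Nested sets record an ordering of the directions of a side. On the right, for instance, floor $v$ receives the direction $c_r^{p_r}+\sum\gamma_i$, summed over the right corners with $v\in U_i$. Then \eqref{eq:width} is the usual divergence condition, so our floor diagrams are the marked floor diagrams of \cite{BM,BG2,DN}.

A diagram of type $(\Delta,\eta,\mu)$ has \emph{cogenus} $\delta$ if its number $n$ of marks is given by \eqref{eq:n}. For a set of floors $U=\{v_1<\dots<v_H\}$, put
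\[
\epsilon_j(U)=\min(j,H)-|U\cap[1,j]|\geq0,\qquad \|U\|=\sum_{j=0}^{M-1}\epsilon_j(U)=\sum_{k=1}^H(v_k-k).
\]

\begin{lemma}\label{lem:cogenus}
Assume \eqref{eq:range}.
\begin{enumerate}
\item Let $H$ be the depth of a corner and let $e\leq\delta$. The $H$-element sets with $\|U\|=e$ are in bijection with the partitions of $e$. They satisfy $\epsilon_j(U)=0$ for $|j-H|\geq e$.
\item For an elevator, write $w$ for its weight and $I$ for the set of gaps $j<M$ that it crosses. The cogenus of a diagram is
\begin{equation}\label{eq:cogenus}
\sum_i\gamma_i\|U_i\|+\sum_{\text{\rm bottom ends}}w|I|+\sum_{\text{\rm other elevators}}(w|I|-1).
\end{equation}
\item A diagram of cogenus $\delta$ is a floor diagram, and each of its elevators is attached to a floor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The numbers $v_k-k$ form an arbitrary nondecreasing sequence of $H$ integers in $[0,M-H]$. As $H$ and $M-H$ are at least $\delta$, every partition of $e$ arises once. At most $e$ terms are nonzero and each is at most $e$, so
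\begin{equation}\label{eq:sandwich}
[1,H-e]\subset U\subset[1,H+e].
\end{equation}
This gives the vanishing of $\epsilon_j(U)$.

(2) Since $|\Delta^\circ\cap\zb^2|=\sum_{0<j<M}(W_j-1)$, the cogenus is $\sum_{j<M}W_j-(n-M-L)$. Here $n-M-L$ is the number of elevators other than bottom ends. Summing \eqref{eq:width} over $j<M$ gives $\sum_{j<M}W_j=\sum_i\gamma_i\|U_i\|+\sum w|I|$.

(3) All terms of \eqref{eq:cogenus} are nonnegative, and an elevator attached to no floor would contribute $M>\delta$. Consecutive corners $i,i'$ of one side satisfy $\|U_i\|+\|U_{i'}\|\leq\delta\leq H_{i'}-H_i$, so $U_i\subset U_{i'}$ by \eqref{eq:sandwich}.
\end{proof}

\subsection{Gromov--Witten invariants and refined counts}\label{sec:gw}
Let $D_\rho$ be the toric divisors of $X_\cf$. Among them are the bottom divisor $D_b$ and the top divisor $D_t$, which is empty if $d_t=0$. Let $\beta_\Delta$ be the class of $\Delta$ and put $d_\rho=\beta_\Delta\cdot D_\rho$.

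Given $n\geq1$ and $m\geq0$, define $g$ by $n=2M+d_t+L+g-m-1$. Let $\overline M$ be the space of connected stable logarithmic maps to $(X_\cf,\partial X_\cf)$ of genus $g$ and class $\beta_\Delta$, with $n$ interior markings, contact orders $\eta,\mu$ along $D_b$, and simple contacts elsewhere. Set
\[
N_{n,m}(\Delta,\eta,\mu)=\frac{1}{\prod_wb_w!\prod_{\rho\neq b}d_\rho!}\int_{[\overline M]^{\rm vir}}(-1)^m\lambda_m\prod_{k=1}^nev_k^*(pt)\prod_{j=1}^{l(\eta)}(ev_j^{D_b})^*(pt_{D_b}),
\]
with value zero if $g<m$. The \emph{combined} invariant of \cite{DN} is
\[
N^\bullet_{n,m}(\Delta,\eta,\mu)=\sum\prod_kN_{|\Lambda_k|,m_k}(\Delta_k,\eta^k,\mu^k).
\]
The sum runs over unordered partitions of $\{1,\dots,n\}$ into nonempty blocks $\Lambda_k$, distributions $(\eta^k)$ of the labelled fixed contacts among the blocks, and decompositions $\Delta=\sum\Delta_k$, $\mu=\bigcup\mu^k$, $m=\sum m_k$. Each $\Delta_k$ is nonzero and has bottom length $|\eta^k|+|\mu^k|$. The genera then satisfy $g-1=\sum(g_k-1)$.

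For smooth $X_\cf$, the combined \emph{ordinary} invariant is the same sum for $(\eta,\mu)=(\emptyset,1^{d_b})$, with each factor replaced by the integral of $(-1)^{m_k}\lambda_{m_k}$ and $|\Lambda_k|$ point classes over the space of ordinary stable maps of genus $g_k$ and class $\beta_{\Delta_k}$.

Put $s(u)=2\sin(u/2)/u$. For a diagram $\mathcal D$, let $\mult(\mathcal D)$ be $\prod_j\eta_j^{-1}$ times one factor $w\,s(wu)$ for each attachment of an elevator of weight $w$ to a floor.

\begin{theorem}[Bousseau; Brugall\'e--Mikhalkin, Block--G\"ottsche]\label{thm:corr}
For $n\geq1$, the series $\sum_mN_{n,m}(\Delta,\eta,\mu)u^{2m}$ is the sum of $\mult(\mathcal D)$ over the connected floor diagrams of type $(\Delta,\eta,\mu)$ with $n$ marks. The same holds for the summands of $\Delta$.
\end{theorem}

This statement joins two published results. By \cite[Theorems 5 and 6]{Bo1}, the series is $\prod_j\eta_j^{-1}$ times the count of connected tropical curves of genus $g-m$ through generic constraints, where a trivalent vertex of multiplicity $w$ has weight $2\sin(wu/2)/u$. For vertically stretched constraints, these curves correspond bijectively to the connected floor diagrams, with one vertex of multiplicity $w$ for each attachment of weight $w$. This is \cite[Proposition 5.9]{BM}; for tangency conditions see \cite[Proposition 7.7]{BG1} and \cite[Theorem 4.6]{BG2}. For a summand, the choice of toric compactification is immaterial by \cite{AW}. For a segment, both sides are $1$ if it is primitive, $n=1$ and $\eta=\emptyset$, and both vanish otherwise.

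Write $[w]=(q^{w/2}-q^{-w/2})/(q^{1/2}-q^{-1/2})$, and define the refined count
\[
G_\delta(q)=\sum_{\mathcal D}\ \prod_{\text{bounded elevators}}[w]^2,
\]
summed over all diagrams of type $(\Delta,\eta,\mu)$ and cogenus $\delta$.

\begin{corollary}\label{cor:corr}
If \eqref{eq:range} holds and $n$ is given by \eqref{eq:n}, then
\[
\sum_{m\geq0}N^\bullet_{n,m}(\Delta,\eta,\mu)u^{2m}=\Bigl(\prod_ww^{b_w}\Bigr)\,s(u)^{\area-d_b-2\delta}\prod_ws(wu)^{a_w+b_w}\;G_\delta(e^{iu}).
\]
\end{corollary}

\begin{proof}
Splitting a floor diagram into its components produces exactly the data $\Lambda_k,\Delta_k,\eta^k,\mu^k$, together with a connected floor diagram for each $k$. Each component has a mark by Lemma~\ref{lem:cogenus}(3), and $\mult$ is multiplicative. By Theorem~\ref{thm:corr} and Lemma~\ref{lem:cogenus}(3), the left side is therefore the sum of $\mult(\mathcal D)$ over all diagrams of cogenus $\delta$.

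The bottom ends contribute $\prod_ww^{b_w}s(wu)^{a_w+b_w}$. There are $\sum_{j<M}W_j-\delta$ other elevators. The $d_t$ top ends are attached once and the rest twice, which makes $\area-d_b-2\delta$ attachments by \eqref{eq:area}. Each contributes $w\,s(wu)=[w]\,s(u)$.
\end{proof}

\section{A product formula for refined floor diagrams}\label{sec:count}

We now compute $G_\delta$. Brackets such as $[x^V]$ denote coefficient extraction.

\subsection{Words and linearity}
Consider a finite set of \emph{letters}. A letter $e$ has a nonempty interval $I_e\subset[0,M-1]$, a weight $w_e\geq1$ and an indeterminate $v_e$. Put
\[
h_j(x)=\sum_{e:\,j\in I_e}v_e\prod_{i\in I_e}x_i^{w_e},\qquad
\Omega=\prod_{j=0}^{M-1}\frac1{1-x_j-h_j}=\sum_{k_0,\dots,k_{M-1}\geq0}\ \prod_j\frac{h_j^{k_j}}{(1-x_j)^{k_j+1}} .
\]
The coefficient in $\Omega$ of a monomial in the $v_e$ is a finite sum of terms $\prod_jx_j^{\nu_j}(1-x_j)^{-k_j-1}$, and
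\begin{equation}\label{eq:binom}
[x^V]\prod_j\frac{x_j^{\nu_j}}{(1-x_j)^{k_j+1}}=\prod_j\binom{V_j-\nu_j+k_j}{k_j}\qquad\text{if }V_j\geq\nu_j-k_j\text{ for all }j .
\end{equation}
Replace every term by the polynomial on the right of \eqref{eq:binom}. This gives a series $Z(V)\in\qb[V][[v]]$ with constant term $1$.

\begin{lemma}\label{lem:linear}
Let $\xi_0,\dots,\xi_{M-1}\in\qb[[v]]$ solve the equations $\xi_j=1-h_j(\xi)$. Then
\[
Z(V)=Z(0)\prod_j\xi_j^{-V_j}.
\]
\end{lemma}

\begin{proof}
The equations determine $\xi$ degree by degree in $v$. In $(1-x_j-h_j)\Omega$, the coefficient of each monomial in $v$ is a polynomial in $x_j$. Hence, with $\mathbf 1_I$ the indicator vector of $I$, the recurrence
\[
Z(V)=Z(V-\mathbf 1_{\{j\}})+\sum_{e:\,j\in I_e}v_e\,Z(V-w_e\mathbf 1_{I_e})
\]
holds coefficientwise for large $V$, and so identically. The series $Z(0)\prod_j\xi_j^{-V_j}\in\qb[V][[v]]$ satisfies the same recurrences. In the difference of the two series, a coefficient of lowest degree in $v$ is a polynomial in $V$ that is invariant under every unit shift and vanishes at $V=0$. It is therefore zero.
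\end{proof}

Thus $\log Z=\sum_Cv^C\Phi_C(V)$, where $C$ runs over nonempty multisets of letters and each $\Phi_C$ is affine. To compute $\Phi_C$ we may set $v_e=0$ for $e\notin C$. Then every $j$ outside the \emph{support} $\bigcup_{e\in C}I_e$ contributes the factor $1$ to \eqref{eq:binom}. So $\Phi_C$ involves only the $V_j$ in the support, depends only on the intervals and weights of the letters of $C$, and commutes with translation.

If $C$ splits into two nonempty parts with disjoint supports, then $Z$ factors accordingly and $\Phi_C=0$. Otherwise we call $C$ a \emph{cluster}. The support of a cluster is an interval $[i,i+k]$, and its \emph{span} $k$ is at most $\sum_{e\in C}(|I_e|-1)$.

\subsection{The product formula}
Fix $\delta$, let $M>\delta$, and work modulo $z^{\delta+1}$. Let $B$ be the ring generated over $\qb[q+q^{-1}]$ by $z$ and the products $z^wy_w$ for $w\geq1$. The \emph{order} of an element is the least power of $z$ occurring in it. Elements of positive order are nilpotent.

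We use two kinds of letters $(I,w)$, with the following values of $v_e$ in $B$:
\begin{itemize}
\item \emph{inner} letters, with $w|I|>1$ and value $[w]^2z^{w|I|-1}$;
\item \emph{bottom} letters, with $M-1\in I$ and value $y_wz^{w|I|}$.
\end{itemize}
An inner letter with $0\in I$ and $w>1$ is \emph{forbidden}. From now on, $h_j$, $\Omega$, $Z$ and $\xi$ refer to the letters that are not forbidden, with these values. Only finitely many values are nonzero.

\begin{lemma}\label{lem:local}
There are elements $\zeta_0,\zeta_1,\theta,\alpha_j,\alpha_j'\in B$ of positive order, independent of $M$, such that
\[
\log Z(V)=\zeta_0+\zeta_1M+\sum_{j=0}^{M-1}(\theta+\alpha_j+\alpha'_{M-1-j})V_j .
\]
The orders of $\alpha_j$ and $\alpha_j'$ exceed $j$, and $\theta=(q+4+q^{-1})z+O(z^2)$.
\end{lemma}

\begin{proof}
For a cluster of span $k$, the value $v^C$ has order at least $k$. It has order at least $k+1$ if $C$ contains a forbidden or a bottom letter. Write $\log Z=\Sigma_1-\Sigma_2+\Sigma_3$. Here $\Sigma_1$ is the sum of $v^C\Phi_C$ over all clusters of inner letters, forbidden ones included, and $\Sigma_2$ is the part of $\Sigma_1$ with a forbidden letter. The sum $\Sigma_3$ is over the clusters with a bottom letter and no forbidden one.

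A nonzero term of $\Sigma_2$ has support $[0,k]$, and one of $\Sigma_3$ has support $[M-1-k,M-1]$. In both cases $k+1\leq\delta<M$, so the support does not reach the other end of $[0,M-1]$. Hence $\Sigma_2$ is an affine function of $V_0,V_1,\dots$ and $\Sigma_3$ is an affine function of $V_{M-1},V_{M-2},\dots$, with coefficients independent of $M$ and of the required orders.

In $\Sigma_1$, take a cluster with support $[0,k]$, where $k\leq\delta$, and write $\Phi_C=f+\sum_{p=0}^kf_pV_p$. Its $M-k$ translates contribute $v^C$ times
\[
(M-k)f+\sum_{p=0}^kf_p\Bigl(\sum_{j=0}^{M-1}V_j-\sum_{j<p}V_j-\sum_{j<k-p}V_{M-1-j}\Bigr),
\]
which also has the required form. The inner clusters of order one are the single letters $(\{j\},2)$ and $([j,j+1],1)$, with $\Phi_C=V_j-1$ and $\Phi_C=V_j+V_{j+1}$. So $\theta=([2]^2+2)z+O(z^2)$.
\end{proof}

Put $t=ze^{-\theta}$ and $\mathcal P(t)=\prod_{k\geq1}(1-t^k)^{-1}$. Let $\kappa_\gamma$ be the number of corners of $\Delta$ with jump $\gamma$.

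\begin{theorem}\label{thm:product}
There are elements $A_0,\dots,A_6\in B$ of positive order, with $A_1=\theta/2$, and elements $\varphi_w\in1+z^wB$, all depending only on $\delta$, such that under \eqref{eq:range}
\[
G_\delta=[z^\delta y^b]\;e^{A_0+A_1\area+A_2M+A_3d_t+A_4d_b+A_5\sigma_t+A_6\sigma_b}\prod_{\gamma=1}^\delta\mathcal P(t^\gamma)^{\kappa_\gamma}\cdot\frac{\prod_{w=1}^\delta\varphi_w^{a_w}}{1-\sum_{w\geq1}y_w\varphi_w},
\]
where $y^b=\prod_wy_w^{b_w}$.
\end{theorem}

\begin{proof}
\emph{Step 1: diagrams are words.}
A diagram is specified by the sets $U_i$, the floor of each fixed end, and, for each gap, the word of elevators marked in it. Let $x_j$ record the weight crossing the gap $j<M$, let $y_w$ count free ends of weight $w$, and let $z$ record the cogenus \eqref{eq:cogenus}.

An elevator marked in a gap $j<M$ either has weight $1$ and crosses only that gap, or is one of the letters of $h_j$. So the words in that gap contribute $1/(1-x_j-h_j)$. A bottom end of weight $w$ that is fixed, or is marked in gap $M$, can be attached to any floor $M-k$. This choice contributes
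\[
\phi_w(x)=\sum_{k=0}^\delta(z^kx_{M-k}\cdots x_{M-1})^w .
\]
Condition \eqref{eq:width} is automatic for $j=M$, and for $j<M$ it prescribes the power of $x_j$. Therefore
\begin{equation}\label{eq:words}
G_\delta=[z^\delta y^bx^W]\,\Theta(x)\,\Omega,\qquad
\Theta(x)=\prod_i\Bigl(\sum_{|U|=H_i}\prod_j(zx_j)^{\gamma_i\epsilon_j(U)}\Bigr)\cdot\frac{\prod_w\phi_w^{a_w}}{1-\sum_wy_w\phi_w}.
\end{equation}

\emph{Step 2: evaluation at $\xi$.}
Expand $\Theta\Omega$ into terms as in \eqref{eq:binom}. We claim that $\nu_j-k_j$ is at most the order of the term. In $\Theta$, every $x_j$ comes with a factor $z$. An inner letter $(\{j\},w)$ occurs only in $h_j$, so it adds $w-1$ to $\nu_j-k_j$, and this is its order. Any other letter adds at most its weight $w$ and has order at least $w$. This proves the claim.

By convexity, $W_j\geq\min(d_t,d_b)\geq\delta$, so \eqref{eq:binom} applies to every term at $V=W$. A monomial $x^\nu$ of $\Theta$ thus contributes $Z(W-\nu)$, which is $\xi^\nu Z(W)$ by Lemma~\ref{lem:linear}. Hence
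\[
G_\delta=[z^\delta y^b]\,\Theta(\xi)\,Z(W).
\]

\emph{Step 3: the factors.}
We have $\alpha_j=\alpha_j'=0$ for $j\geq\delta$. For $j<\delta$, condition \eqref{eq:range} gives $W_j=d_t+j\sigma_t$ and $W_{M-1-j}=d_b-(j+1)\sigma_b$. So Lemma~\ref{lem:local} and \eqref{eq:area} show that $Z(W)$ is an exponential of the stated form.

By Lemmas~\ref{lem:linear} and~\ref{lem:local}, $z\xi_j=t\exp(-\alpha_j-\alpha'_{M-1-j})$. In a monomial of $\phi_w$ containing $x_j$, the power of $z$ is at least $M-j$, and $z^{M-j}\alpha_j=0$. Thus $\phi_w(\xi)$ equals
\[
\varphi_w:=\sum_{k=0}^\delta t^{kw}e^{-w(\alpha_0'+\dots+\alpha_{k-1}')},
\]
which is $1$ for $w>\delta$.

Finally, take a corner $i$ and a set $U$ with $\|U\|=e\leq\delta$. If $\epsilon_j(U)\neq0$, then $|j-H_i|<e$ by Lemma~\ref{lem:cogenus}(1). Since $\delta\leq H_i\leq M-\delta$, both $e+j$ and $e+M-j$ exceed $\delta$, so $z^e\alpha_j=z^e\alpha'_{M-1-j}=0$. We may therefore replace each $z\xi_j$ by $t$. The corner contributes $\sum_Ut^{\gamma_i\|U\|}=\mathcal P(t^{\gamma_i})$, again by Lemma~\ref{lem:cogenus}(1).
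\end{proof}

\begin{remark}
For large $M$ and $j$ near $M/2$, the equation $\xi_j+h_j(\xi)=1$ reads $z=\sum_{k,w\geq1}k[w]^2t^{kw}$. This is the change of variables in the refined G\"ottsche--Yau--Zaslow formula conjectured in \cite{GS}. We do not use this fact.
\end{remark}

\subsection{Polynomiality for refined counts}
Write
\[
\pf=(\area,M,d_t,d_b,\sigma_t,\sigma_b),\quad\kf=(\kappa_1,\dots,\kappa_\delta),\quad\mathbf a=(a_1,\dots,a_\delta),\quad\mathbf b=(b_1,\dots,b_\delta),
\]
and let $(x)_{\underline k}=x(x-1)\cdots(x-k+1)$.

\begin{corollary}\label{cor:refined}
There are polynomials $R_\delta(\pf,\kf,L,\mathbf a,\mathbf b)$ and $Q_\delta(\pf,\kf)$ over $\qb[q+q^{-1}]$, of degree at most $\delta$ in $\pf$, such that under \eqref{eq:range}
\[
G_\delta=\frac{(L-\delta)!}{\prod_wb_w!}\,R_\delta\quad\text{if }L\geq\delta,\qquad\qquad G_\delta=Q_\delta\quad\text{if }(\eta,\mu)=(\emptyset,1^{d_b}).
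\]
The coefficient of $\area^\delta$ in $Q_\delta$ is $(q+4+q^{-1})^\delta/(2^\delta\delta!)$. In $R_\delta$ it is $(L)_{\underline\delta}$ times this.
\end{corollary}

\begin{proof}
Put $Y=\sum_wy_w$ and $\psi=\sum_wy_w(\varphi_w-1)$. Then $\psi\in B$ has positive order, and $1/(1-\sum y_w\varphi_w)=\sum_{k=0}^\delta\psi^k/(1-Y)^{k+1}$. The remaining factors in Theorem~\ref{thm:product} form the exponential of an affine function of $\pf,\kf,\mathbf a$, whose coefficients lie in $B$ and have positive order. Taking the coefficient of $z^\delta$ gives
\[
G_\delta=\sum_{k=0}^\delta\ \sum_{\tau:\ \sum w\tau_w\leq\delta}P_{k,\tau}(\pf,\kf,\mathbf a)\,[y^b]\frac{y^\tau}{(1-Y)^{k+1}},\qquad\deg P_{k,\tau}\leq\delta-k .
\]
The monomial $\area^\delta$ comes only from $A_1^\delta/\delta!$. So it occurs only in $P_{0,0}$, with coefficient $(q+4+q^{-1})^\delta/(2^\delta\delta!)$.

Put $|\tau|=\sum_w\tau_w\leq\delta$. For $L\geq\delta$, the multinomial theorem gives
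\[
[y^b]\frac{y^\tau}{(1-Y)^{k+1}}=\frac{(L-\delta)!}{\prod_wb_w!}\cdot\frac{(L-|\tau|+k)_{\underline{\delta-|\tau|+k}}}{k!}\prod_{w=1}^\delta(b_w)_{\underline{\tau_w}} .
\]
This defines $R_\delta$. For $\mu=1^{d_b}$, the same coefficient is $\binom{d_b-\tau_1+k}{k}$ if $|\tau|=\tau_1$, and zero otherwise. Its degree in $d_b$ is at most $k$, and this defines $Q_\delta$.
\end{proof}

\section{Universal polynomials for the Gromov--Witten invariants}\label{sec:poly}

It remains to pass from $G_\delta$ to the combined invariants.

\subsection{Logarithmic invariants}\label{sec:log}
Put $S_{2r}=\sum_ww^{2r}(a_w+b_w)$ and $\mathbf S=(S_2,\dots,S_{2m})$. As in \cite{DN}, degrees are computed with $L,\mathbf a,\mathbf b,\mathbf S$ as independent parameters. The number $n$ is always given by \eqref{eq:n}.

\begin{theorem}\label{thm:log}
For $\delta,m\geq0$ there is a polynomial $\mathcal R_{\delta,m}\in\qb[\pf,\kf,L,\mathbf a,\mathbf b,\mathbf S]$ such that
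\[
N^\bullet_{n,m}(\Delta,\eta,\mu)=\Bigl(\prod_ww^{b_w}\Bigr)\frac{(L-\delta)!}{\prod_wb_w!}\,\mathcal R_{\delta,m}
\]
whenever \eqref{eq:range} holds and $L\geq\delta$. It specializes as follows.
\begin{enumerate}
\item For fixed $\cf$, it is a polynomial in $\df,L,\mathbf a,\mathbf b,\mathbf S$ of degree $2(\delta+m)$ in $\df$.
\item For fixed $p_r,p_l$ and under \eqref{eq:gap}, it is a polynomial in $\cf,\df,L,\mathbf a,\mathbf b,\mathbf S$ of degree $\delta+m$ in $\cf$, degree $2(\delta+m)$ in $\df$, and joint degree $3(\delta+m)$.
\end{enumerate}
In both cases, its part of degree $2(\delta+m)$ in $\df$ is
\begin{equation}\label{eq:leading}
\frac{(-1)^m3^\delta}{24^m\,m!\,\delta!}\,(L)_{\underline\delta}\,\area^{\delta+m}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\log s(u)=-\sum_{r\geq1}\chi_ru^{2r}$, so that $\chi_1=1/24$. By Corollaries~\ref{cor:corr} and~\ref{cor:refined}, the identity holds with
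\[
\mathcal R_{\delta,m}=[u^{2m}]\,\exp\Bigl(-\sum_{r\geq1}\chi_r(\area-d_b-2\delta+S_{2r})u^{2r}\Bigr)\,R_\delta\big|_{q+q^{-1}=2\cos u}.
\]
This polynomial has degree at most $\delta+m$ in $\pf$. The monomial $\area^{\delta+m}$ arises only from the term $(-\area\cdot u^2/24)^m/m!$ of the exponential and the term $\area^\delta$ of $R_\delta$ at $q=1$. Their product gives \eqref{eq:leading}.

The vector $\kf$ is constant in case (1) and zero in case (2). By \eqref{eq:area}, $\area$ is a nonzero quadratic form in $\df$, and it has degree exactly one in $\cf$. The other five entries of $\pf$ have degree at most one in $\df$ and at most one in $\cf$. So the degrees are bounded as stated, and \eqref{eq:leading} is the whole part of degree $2(\delta+m)$ in $\df$. This part attains all the bounds.
\end{proof}

\begin{corollary}\label{cor:simple}
There is a polynomial $\mathcal Q_{\delta,m}\in\qb[\pf,\kf]$ equal to $N^\bullet_{n,m}(\Delta,\emptyset,1^{d_b})$ under \eqref{eq:range}. It specializes to polynomials in $\df$ and in $\cf,\df$ with the degrees of Theorem~\ref{thm:log}. Their leading part is \eqref{eq:leading} without the factor $(L)_{\underline\delta}$.
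\end{corollary}

\begin{proof}
Repeat the preceding proof with $Q_\delta$ in place of $R_\delta$ and with $S_{2r}=d_b$.
\end{proof}

\subsection{Comparison with ordinary invariants}
We first state the published results that we use.

The first is Li's degeneration formula \cite{Li}, together with the splitting of Lambda classes \cite[\S3.3]{Bo2}. Let a surface degenerate, by deformations to the normal cone, into a chain of smooth surfaces glued along smooth rational curves. A connected invariant with insertion $(-1)^m\lambda_m$ is then a sum over connected graphs. A vertex $v$ carries a surface $S$ of the chain, a genus $g_v$, a class $\beta_v$ and an insertion $(-1)^{m_v}\lambda_{m_v}$, with $\sum m_v=m$. An edge has a contact order $w$, and carries the point class of the double curve at one end and the unit at the other. A graph contributes $\prod w/|\mathrm{Aut}|$ times the product of the relative invariants of its vertices, taken with labelled contacts.

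Suppose that $v$ has $n_v$ interior point conditions and $\ell_v$ contacts with the relative divisor $D_S$, of which $\ell_v'$ carry a point class. By the virtual dimension formula, its invariant vanishes unless
\begin{equation}\label{eq:dim}
(g_v-m_v)+(\ell_v-\ell_v')=1+n_v+(K_S+D_S)\cdot\beta_v ,
\end{equation}
with both terms on the left nonnegative.

We also use three vertex invariants with $m_v=g_v$, each summed over the genus with weight $u^{2g_v}$.
\begin{itemize}
\item A \emph{floor} has fibre degree one in a Hirzebruch surface relative to two disjoint sections. It has one point condition and a point class at every contact. Its series is the product of $s(wu)$ over its contacts \cite[\S4]{Bo2}.
\item A \emph{tube} has $w$ times the fibre class of a ruling, and one contact with each of two disjoint sections. Its series is $1$ if $(n_v,\ell_v')=(1,0)$, and $1/w$ if $(n_v,\ell'_v)=(0,1)$ \cite[\S3.4]{Bo2}.
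\item A \emph{cap} has $w$ times the class of a $(-1)$-curve meeting $D_S$ transversally once. It has one contact and $n_v=\ell_v'=0$. Its series is $(-1)^{w-1}/(w^2s(wu))$; see \cite[proof of Theorem 5.1]{BP} and \cite[\S4]{Bo2}.
\end{itemize}

\begin{proposition}\label{prop:compare}
If $X=X_\cf$ is smooth and \eqref{eq:range} holds, the combined ordinary invariant equals $N^\bullet_{n,m}(\Delta,\emptyset,1^{d_b})$.
\end{proposition}

\begin{proof}
\emph{Step 1: passing to invariants relative to $D=D_t+D_b$.}
Degenerate $X$ to the normal cone of $D$, keep all the points in $X$, and expand every connected factor by Li's formula. Suppose that, in a nonzero term, a vertex in one of the new ruled surfaces has positive fibre degree. The curves in $X$, together with copies of $D_t$ and $D_b$, then form a divisor of class $\beta_\Delta$ through $n$ general points, containing some $D_\rho\subset D$. The sections of $\mathcal O(\beta_\Delta)$ vanishing on $D_\rho$ form a space of dimension
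\[
|\Delta\cap\zb^2|-d_\rho-1\leq|\Delta\cap\zb^2|-\delta-1=n,
\]
so there is no such divisor.

Each vertex in a new surface therefore has $w$ times the fibre class, and the right side of \eqref{eq:dim} is $1-w$. Hence $w=\ell_v=\ell_v'=1$ and $m_v=g_v$. The point class fixes the fibre, whose trivial normal bundle supplies a second factor $(-1)^{g_v}\lambda_{g_v}$. As $\lambda_g^2=0$ for $g>0$, the vertex contributes $1$ in genus zero and $0$ otherwise. So we may replace every factor by the invariant of $(X,D)$ with unlabelled simple free contacts.

\emph{Step 2: deformation.}
All jumps are $1$, because $X$ is smooth. If a side has several edges, the lowest one corresponds to a $(-1)$-curve meeting $D_b$. Contracting these curves in turn leads to a Hirzebruch surface, or to $\pb^2$ if $d_t=0$. Thus $X$ is an iterated blow-up at points of $D_b$, one for each corner. Moving the centres apart along $D_b$ deforms $(X,D)$ into a pair $(X',D)$ with disjoint exceptional curves $E_i$.

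On $X$, the class $E_i$ is the sum of the divisors below the corner $i$ on its side. Let $F$ be the sum of all the divisors of either side. It is the pullback of a fibre, or of a line if $d_t=0$. We have $-(K+D)=2F$ and $D_b^2=\sigma_b$. A summand $\Delta'$ of $\Delta$ with height $M'$, top length $d_t'$ and corner depths $H_i'$ has class
\begin{equation}\label{eq:class}
\beta_{\Delta'}=M'D_b+d_t'F+\sum_iH_i'E_i .
\end{equation}
Indeed, both sides have degrees $M'$, $d_t'$ and $M'-H_i'$ on $F$, $D_t$ and $E_i$.

\emph{Step 3: the vertices.}
Consider a factor of class $\beta_{\Delta'}$ with $n'\geq1$ points. Degenerate repeatedly to the normal cone of the bottom divisor. This gives a chain $X'\cup P_1\cup\dots\cup P_{n'}$, and we put the $j$-th point in the ruled surface $P_j$. On $P_j$, let $F$ be the fibre class. On every surface of the chain, $F$ is nef and the right side of \eqref{eq:dim} is $1+n_v-2F\cdot\beta_v$. There are three cases.
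\begin{itemize}
\item If $F\cdot\beta_v>0$, then \eqref{eq:dim} forces $v$ to be a floor in some $P_j$.
\item If $\beta_v$ is a multiple of a fibre, the curve lies in one fibre. So $n_v+\ell_v'\leq1$ and $\ell_v\geq2$, and \eqref{eq:dim} forces $v$ to be a tube.
\item Otherwise the curve is confined to one reducible fibre of $X'$, or to one $E_i$ if $d_t=0$. Then $\ell_v'=0$, so $\ell_v\leq1$. The curve meets $D_b$, since the graph is connected and has a point condition. Hence $v$ is a cap of class $wE_i$.
\end{itemize}

\emph{Step 4: the graphs.}
Consider a maximal chain of $k\geq0$ tubes of weight $w$. Every edge supplies one point class. A floor uses one at each contact, a cap uses none, and a tube uses one unless it has a point condition.

If the chain does not start at a cap, each of its ends is at a floor or on $D$, and $k-1$ point classes are left for its tubes. So exactly one tube has a point condition, and its position determines where the point classes lie. The chain is thus a marked elevator. Its edges and tubes contribute $w^2$ if it is bounded. If it is an end, then $w=1$ and they contribute $1$.

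If the chain starts at a cap, $k$ point classes are left, so it has no point condition. It cannot be the whole graph, and so it ends at a floor. Its edges and tubes contribute $w$. With the cap and the factor $s(wu)$ from the floor, this makes $(-1)^{w-1}/w$. Automorphisms of the graph only permute such chains. Let $x$ record the total weight of the chains from $E_i$ to a given floor. Summing over them gives
\[
\exp\Bigl(\sum_{w\geq1}\frac{(-1)^{w-1}}{w}x^w\Bigr)=1+x .
\]
So the net effect of $E_i$ is to choose a set $U_i$ of floors, each of which receives one unit of weight.

By \eqref{eq:class}, there are $M'$ floors and $d_t'$ top ends, and $|U_i|=H_i'$. The weight leaving a floor downwards exceeds the weight entering it by $D_b^2=\sigma_b$, which gives \eqref{eq:width}. Therefore the series of our factor is the sum of $\mult(\mathcal D)$ over all connected diagrams of degree $\Delta'$ with $n'$ marks and simple free ends.

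Multiplying the factors, we obtain the sum of $\mult(\mathcal D)$ over those diagrams of cogenus $\delta$ whose components have summands of $\Delta$ as degrees. By Lemma~\ref{lem:cogenus}(3), every diagram of cogenus $\delta$ is a floor diagram, so all of them occur. This is the sum found in the proof of Corollary~\ref{cor:corr}.
\end{proof}

\subsection{Ordinary invariants}

\begin{theorem}\label{thm:ord}
Fix $\delta,m\geq0$ and $\cf$ with $X_\cf$ smooth. Under \eqref{eq:range}, the combined ordinary invariant of class $\beta_\Delta$ and genus $|\Delta^\circ\cap\zb^2|-\delta+m$, with insertion $(-1)^m\lambda_m$, equals $\mathcal Q_{\delta,m}$. This is a polynomial of degree $2(\delta+m)$ in $\df$, with leading part
\[
\frac{(-1)^m3^\delta}{24^m\,m!\,\delta!}\,\area^{\delta+m}.
\]
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:compare} with Corollary~\ref{cor:simple}.
\end{proof}

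\begin{thebibliography}{99}

\bibitem{AW} D. Abramovich and J. Wise, Birational invariance in logarithmic Gromov--Witten theory, \emph{Compos. Math.} 154 (2018).

\bibitem{AB} F. Ardila and F. Block, Universal polynomials for Severi degrees of toric surfaces, \emph{Adv. Math.} 237 (2013).

\bibitem{ArB} H. Arg\"uz and P. Bousseau, BPS polynomials and Welschinger invariants, arXiv:2506.02770.

\bibitem{Bl} F. Block, Relative node polynomials for plane curves, \emph{J. Algebraic Combin.} 36 (2012).

\bibitem{BCK} F. Block, S. J. Colley and G. Kennedy, Computing Severi degrees with long-edge graphs, \emph{Bull. Braz. Math. Soc.} 45 (2014).

\bibitem{BG1} F. Block and L. G\"ottsche, Refined curve counting with tropical geometry, \emph{Compos. Math.} 152 (2016).

\bibitem{BG2} F. Block and L. G\"ottsche, Fock spaces and refined Severi degrees, \emph{Int. Math. Res. Not.} (2016).

\bibitem{BlM} T. Blomme and G. M\'evel, Asymptotic computations of tropical refined invariants, arXiv:2403.17474.

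\bibitem{Bo1} P. Bousseau, Tropical refined curve counting from higher genera and lambda classes, \emph{Invent. Math.} 215 (2019).

\bibitem{Bo2} P. Bousseau, Refined floor diagrams from higher genera and lambda classes, \emph{Selecta Math.} 27 (2021).

\bibitem{BM} E. Brugall\'e and G. Mikhalkin, Floor decompositions of tropical curves: the planar case, \emph{Proceedings of G\"okova Geometry-Topology Conference 2008} (2009).

\bibitem{BP} J. Bryan and R. Pandharipande, Curves in Calabi--Yau threefolds and topological quantum field theory, \emph{Duke Math. J.} 126 (2005).

\bibitem{CP} Y. Cooper and R. Pandharipande, A Fock space approach to Severi degrees, \emph{Proc. Lond. Math. Soc.} 114 (2017).

\bibitem{DN} Y. Ding and D. Ni, Universal polynomials for Gromov--Witten invariants on toric surfaces, arXiv:2610.35122.

\bibitem{FM} S. Fomin and G. Mikhalkin, Labeled floor diagrams for plane curves, \emph{J. Eur. Math. Soc.} 12 (2010).

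\bibitem{Go} I. J. Good, Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, \emph{Proc. Cambridge Philos. Soc.} 56 (1960).

\bibitem{GK} L. G\"ottsche and B. Kikwai, Refined node polynomials via long edge graphs, arXiv:1511.02726.

\bibitem{GS} L. G\"ottsche and V. Shende, Refined curve counting on complex surfaces, \emph{Geom. Topol.} 18 (2014).

\bibitem{KST} M. Kool, V. Shende and R. P. Thomas, A short proof of the G\"ottsche conjecture, \emph{Geom. Topol.} 15 (2011).

\bibitem{Li} J. Li, A degeneration formula of GW-invariants, \emph{J. Differential Geom.} 60 (2002).

\bibitem{Liu} F. Liu, A combinatorial analysis of Severi degrees, \emph{Adv. Math.} 298 (2016).

\bibitem{LO} F. Liu and B. Osserman, Severi degrees on toric surfaces, \emph{J. Reine Angew. Math.} 739 (2018).

\bibitem{Tz} Y.-J. Tzeng, A proof of the G\"ottsche--Yau--Zaslow formula, \emph{J. Differential Geom.} 90 (2012).

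\end{thebibliography}

\end{document}
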